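# Unavoidable time-reversal symmetry breaking at the 0–π transition between a conventional and an unconventional superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove within BCS theory that a nonmagnetic junction between a conventional superconductor and one with a given real, sign-changing gap can pass from the 0 state to the π state only through a phase that breaks time-reversal symmetry. This holds for any transparency, disorder and nonzero temperature, with the s-wave order parameter determined self-consistently on both sides. The reason is a hidden convexity of the free energy, which also gives an exact criterion for the broken phase and fixes the sign of the second Josephson harmonic. At the mirror-symmetric orientation, symmetry breaking is proved with the d-wave profile self-consistent as well.

---

Phase-sensitive experiments on the cuprates rely on the fact that a Josephson contact to a d-wave superconductor prefers a phase difference of 0 or π, depending on its orientation [1]. Between these cases the ordinary Josephson coupling vanishes. The junction may then jump from 0 to π, or it may adopt an intermediate phase and break time-reversal symmetry $\mathcal T$. Kuboki and Sigrist [2] argued for the second possibility, which allows fractional vortices [3]. They considered an s-wave component induced near the interface and found a $\mathcal T$-violating phase around the orientation $\theta=\pi/4$. Their argument uses a Ginzburg–Landau expansion, a uniform d-wave amplitude, an exponential trial function for the s-wave amplitude, and an assumed sign $\gamma_2>0$ of the quartic coupling between the two.

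Symmetry alone does not decide between the two possibilities [4]. The broken phase has since been obtained in quasiclassical models of particular interfaces [5–8], in a tunneling expansion for $s/s_\pm$ contacts [9], and in models of twisted cuprates [10,11]. For twisted cuprates there is experimental evidence [12], but the calculated extent of the phase depends strongly on the tunneling model [13].

The model-independent results known to us concern purely conventional pairing. A junction between two rigid s-wave electrodes has an energy minimum at zero phase difference [14]. Akhmerov [15] recently derived a transmission representation for such junctions, which implies that their energy is convex in the cosine of the phase. For the attractive Hubbard model, Bach, Lieb and Solovej proved uniqueness of the mean-field state up to symmetry [16]. None of these results allows an arbitrary sign-changing gap.

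In this letter we show that the scenario of Ref. [2] is a theorem of microscopic mean-field theory. In the presence of an arbitrary real unconventional gap, the free energy is jointly convex in the real parts and squared moduli of the conventional amplitudes. Convexity in a squared amplitude is a known route to uniqueness for homogeneous conventional superconductors [17,18]. The new step is to include the real part, which carries the Josephson coupling and is responsible for the frustration. We use no expansion in the transparency or the order parameters, and no quasiclassical approximation.

We consider a finite system at temperature $T>0$, with a conventional side A and an unconventional side B. The one-electron Hamiltonian $h$ is any $\mathcal T$-invariant Hermitian matrix. It may describe barriers, disorder, several bands and spin–orbit coupling. In the basis of electrons and time-reversed holes,

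$$
H=\begin{pmatrix}h&\Delta\\ \Delta^\dagger&-h\end{pmatrix},\qquad
\Delta=D+\sum_{j=0}^m\eta_jS_j,\qquad \eta_j=x_j+iy_j .
\tag{1}
$$

Time reversal sends $\Delta$ to $\Delta^\dagger$. A state is therefore $\mathcal T$-invariant when $\Delta$ is Hermitian up to an overall phase.

The matrices $D$ and $S_j$ are Hermitian and $\mathcal T$-invariant. The unconventional gap $D$ may have any symmetry and any spatial profile, and we hold it fixed for now. The conventional form factors $S_j$ are linearly independent and **positive semidefinite**. Examples are projectors on sites, or on rows of sites parallel to the interface, on either side of the junction.

Channel 0 represents the bulk of A, with $\eta_0=e^{i\chi}$. The other amplitudes are free and have attractive couplings $U_j>0$. The BCS free energy is

$$
F(\eta)=\sum_{j\ge1}\frac{|\eta_j|^2}{U_j}-\frac T2\,\mathrm{Tr}\ln\Big(2\cosh\frac{H}{2T}\Big).
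\tag{2}
$$

It has a minimizer, since the second term grows at most linearly in $\eta$. Channel 0 may also be omitted, making A entirely self-consistent. Statements that do not refer to this channel are then unchanged.

Two conditions exclude systems that fall into uncoupled parts. They are needed only to make our inequalities strict.

**(C)** The channels form a connected graph, where $j$ and $k$ are linked if $S_jS_k\ne0$ or $S_jhS_k\ne0$.

**(P)** No real conventional gap cancels the proximity effect of $D$ completely. Precisely, let $f_u(\omega)$ be the upper right block of $(H-i\omega)^{-1}$ for $\Delta=D+\sum_ju_jS_j$. For every real vector $u$ we require $S_jf_u(\omega)S_k\ne0$ for some $j,k$ and some positive Matsubara frequency $\omega$.

At large frequency $f_u=(D+\sum_ju_jS_j)/\omega^2+O(\omega^{-3})$. For site or row projectors, (P) therefore holds as soon as one bond carrying d-wave pairing has an s-wave channel, however weak, at both ends. This is the situation of Ref. [2]. Condition (P) also implies that $D$ is not a combination of the $S_j$. Hence the state (1) breaks $\mathcal T$ exactly when $y\ne0$.

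We first rewrite the free energy. Let $\tau_i$ be the Nambu matrices, and for real $u$ define the Hermitian matrix

$$
L_u=\Big(D+\sum_ju_jS_j\Big)\tau_3-h\tau_1+\omega\tau_2 .
$$

Direct multiplication gives

$$
i\tau_2(H-i\omega)=L_x-i\sum_jy_jS_j .
\tag{3}
$$

In particular $\|L_u^{-1}\|\le1/\omega$, and the upper left block of $L_u^{-1}$ is $f_u$.

Let $C\psi=(S_j^{1/2}\psi)_j$ map Nambu space into a direct sum of copies of itself, one per channel. A list of numbers such as $x$ acts on this sum by multiplying copy $j$ by $x_j$. Thus $C^\dagger xC=\sum_jx_jS_j$. The Hermitian matrix $\Gamma_u=CL_u^{-1}C^\dagger$ has the expansion

$$
\Gamma_u=\frac{CC^\dagger\tau_2}{\omega}
+\frac{C\big[(D+\sum_ju_jS_j)\tau_3-h\tau_1\big]C^\dagger}{\omega^2}+O(\omega^{-3}).
\tag{4}
$$

Now use $\cosh(E/2T)=\prod_\omega(1+E^2/\omega^2)$, where $\omega=(2n+1)\pi T$ with $n\ge0$, together with $\det(1+XY)=\det(1+YX)$. For any real base point $u$,

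$$
F=\mathrm{const}+\sum_{j\ge1}\frac{|\eta_j|^2}{U_j}-\frac T2\sum_\omega\ell(\eta),\qquad
\ell=\ln|\det(1+\Gamma_uZ)|^2,
\tag{5}
$$

where $Z=(x-u)\tau_3-iy$. By Eq. (3) this determinant never vanishes. Replacing $Z$ by $Z^\dagger$ conjugates it, so $F(\eta^*)=F(\eta)$.

The central step is to insert positive channel weights $W=(w_j)$. With $\Gamma=\Gamma_u$,

$$
\begin{aligned}
(1+\Gamma Z)W(1+Z^\dagger\Gamma)&=M-i[\Gamma,Wy],\\
(1+\Gamma Z^\dagger)W(1+Z\Gamma)&=M+i[\Gamma,Wy],\\
M&=W+\{\Gamma,W(x-u)\tau_3\}+\Gamma W|\eta-u|^2\Gamma .
\end{aligned}
\tag{6}
$$

The matrices in the first two lines are positive definite, and both have determinant $e^\ell\det W$. Their average is $M$. Strict concavity of $\ln\det$ gives

$$
\ell(\eta)\le\ln\det M-\ln\det W,
\tag{7}
$$

with equality if and only if $[\Gamma,Wy]=0$. The matrix $M$ is affine in the variables $x_j$ and $|\eta_j|^2$. If all $y_j>0$, the bound is attained at $w_j=1/y_j$. These two facts give the convexity.

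**Theorem 1.** *For two configurations $\eta',\eta''$ and $0<p<1$, define their mixture $\bar\eta=\bar x+i\bar y$ by*

$$
\bar x_j=px_j'+(1-p)x_j'',\qquad
|\bar\eta_j|^2=p|\eta_j'|^2+(1-p)|\eta_j''|^2,\qquad \bar y_j\ge0 .
\tag{8}
$$

*Then*

$$
F(\bar\eta)\le pF(\eta')+(1-p)F(\eta'').
\tag{9}
$$

*If (C) and (P) hold and all $\bar y_j>0$, equality requires each of $\eta',\eta''$ to equal $\bar\eta$ or $\bar\eta^*$.*

*Proof.* The mixture preserves $|\eta_0|=1$. It is well defined because

$$
\bar y_j^2=py_j'^2+(1-p)y_j''^2+p(1-p)(x_j'-x_j'')^2 .
\tag{10}
$$

The interaction term of $F$ is the same on both sides of Eq. (9). By continuity it suffices to treat the case where all $\bar y_j>0$. Take $u=0$ and $w_j=1/\bar y_j$. Then $\bar M=pM'+(1-p)M''$, and

$$
\begin{aligned}
\ell(\bar\eta)&=\ln\det\bar M-\ln\det W\\
&\ge p\ln\det M'+(1-p)\ln\det M''-\ln\det W\\
&\ge p\,\ell(\eta')+(1-p)\,\ell(\eta'').
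\end{aligned}
$$

Summing over $\omega$ proves Eq. (9).

Equality requires $M'=M''$ and $[\Gamma_0,Wy']=[\Gamma_0,Wy'']=0$ at every frequency. Put $N=W(x'-x'')$ and $Q=W(|\eta'|^2-|\eta''|^2)$. The first requirement becomes

$$
\{\Gamma_0,N\tau_3\}+\Gamma_0Q\Gamma_0=0 .
\tag{11}
$$

Insert Eq. (4). The order $\omega^{-1}$ gives $[CC^\dagger,N]=0$, and the $\tau_2$ component at order $\omega^{-2}$ gives $[ChC^\dagger,N]=0$. The blocks of $CC^\dagger$ and $ChC^\dagger$ are $S_j^{1/2}S_k^{1/2}$ and $S_j^{1/2}hS_k^{1/2}$. By (C), all entries of $N$ therefore equal one number $c$.

Suppose $c\ne0$, and set $u=Q/2c$. The resolvent identity gives $\Gamma_0=(1+\Gamma_0u\tau_3)\Gamma_u=\Gamma_u(1+u\tau_3\Gamma_0)$. Hence

$$
(1+\Gamma_0u\tau_3)\{\Gamma_u,\tau_3\}(1+u\tau_3\Gamma_0)
=\{\Gamma_0,\tau_3\}+2\Gamma_0u\Gamma_0=0 .
$$

The outer factors are invertible, so $\{\Gamma_u,\tau_3\}=0$. Its upper left Nambu block is $2Cf_uC^\dagger$, which contradicts (P).

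Thus $c=0$ and $x'=x''$. Equation (11) now gives $CC^\dagger QCC^\dagger=0$, that is, $\sum_jQ_jS_j=0$. Linear independence yields $Q=0$, so $|y_j'|=|y_j''|=\bar y_j$. Finally, Eq. (4) and $[\Gamma_0,Wy']=0$ show that $Wy'$ commutes with $CC^\dagger$ and $ChC^\dagger$. By (C) it is constant, so $y'=\pm\bar y$. The same argument applies to $y''$. ∎

To apply the equality case we need to know that an imaginary part in one channel spreads to all channels. Let $Y=\sum_jy_jS_j$ and $G=(L_x-iY)^{-1}$. Since $G-G^\dagger=2iGYG^\dagger$,

$$
\frac{\partial\ell}{\partial y_j}=2\sum_ky_k\,\big\|S_j^{1/2}GS_k^{1/2}\big\|_2^2 ,
\tag{12}
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. At large $\omega$, the $\tau_2$ component of $G$ begins with $1/\omega$ and its $\tau_1$ component begins with $-h/\omega^2$. The norm in Eq. (12) is therefore nonzero at large $\omega$ when $j$ and $k$ are linked.

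Suppose $y\ge0$, and that a channel with $y_j=0$ is linked to one with $y_k>0$. Increasing $y_j$ then lowers $F$ to first order; for $j=0$ we move along the unit circle. Under (C), *a minimizer with $y\ge0$ has either $y=0$ or all $y_j>0$.* The same reasoning shows that a minimizer with $y\ge0$ at fixed $\chi\in(0,\pi)$ has all $y_j>0$.

We can now determine the structure of the phase diagram.

**Theorem 2.** *Under (C) and (P), the minimizer of $F$ is unique up to complex conjugation. Let $h,D,S_j,U_j,T$ vary along a continuous path on which these conditions hold. The minimizer with $y\ge0$ then varies continuously. If the path connects a 0 junction to a π junction, it contains an open interval of broken $\mathcal T$, and $\chi$ takes every value between 0 and $\pi$.*

*Proof.* The mixture of two minimizers is a minimizer by Eq. (9). If $\bar y=0$, Eq. (10) shows that the two are real and equal. Otherwise all $\bar y_j>0$, and the equality case of Theorem 1 applies.

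Along the path the minimizers are locally bounded, and every limit of minimizers is a minimizer. Uniqueness therefore implies continuity. The last assertion follows from the intermediate value theorem for $\chi\in[0,\pi]$. ∎

The path may describe a change of orientation, temperature, doping or barrier. If $D$ is itself allowed to relax, a direct jump from 0 to π is possible only if $D$ jumps too.

The extent of the broken phase follows from a linear problem. Let $u$ be a real solution of the gap equations,

$$
\mu_ju_j=\frac T2\sum_\omega\mathrm{Tr}\big(S_j\tau_3L_u^{-1}\big),
\tag{13}
$$

where $\mu_j=1/U_j$ for $j\ge1$. For $j=0$ we have $u_0=\pm1$, and the equation defines $\mu_0$. Let $\lambda$ be the lowest eigenvalue of the real symmetric matrix

$$
\Lambda_{jk}=\mu_j\delta_{jk}-\frac T2\sum_\omega\big\|S_j^{1/2}L_u^{-1}S_k^{1/2}\big\|_2^2 .
\tag{14}
$$

**Theorem 3.** *Under (C), every configuration satisfies*

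$$
F(\eta)-F(u)\ge\lambda\sum_j|\eta_j-u_j|^2 .
\tag{15}
$$

*Thus $u$ is a global minimizer if $\lambda\ge0$. If $\lambda<0$, it is unstable against an infinitesimal imaginary perturbation.*

*Proof.* The matrix $\Lambda$ has nonpositive off-diagonal entries. It is irreducible by (C) and Eq. (4). By the Perron–Frobenius theorem its lowest eigenvector $v$ has positive entries.

Use Eq. (7) with base point $u$ and weights $w_j=1/v_j$. Write $\delta=\eta-u$, and let $\Gamma_{jk}$ be the channel blocks of $\Gamma_u$. Since $\ln\det M-\ln\det W\le\mathrm{Tr}(W^{-1}M-1)$,

$$
\ell\le2\sum_j\mathrm{Re}\,\delta_j\,\mathrm{Tr}(S_j\tau_3L_u^{-1})
+\sum_{j,k}|\delta_j|^2\,\frac{v_k}{v_j}\,\|\Gamma_{jk}\|_2^2 .
$$

The interaction energy changes by $\sum_j\mu_j(2u_j\mathrm{Re}\,\delta_j+|\delta_j|^2)$. We may include $j=0$ in this sum, because that term vanishes for $|\eta_0|=1$. The linear terms cancel by Eq. (13). What remains is $\sum_j|\delta_j|^2(\Lambda v)_j/v_j$, which is the right side of Eq. (15).

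For the instability, take $\delta=i\epsilon v+O(\epsilon^2)$, with the correction chosen to keep $|\eta_0|=1$. The linear terms cancel as before. Expanding Eq. (5) gives $F(\eta)-F(u)=\epsilon^2\lambda\sum_jv_j^2+O(\epsilon^3)$. ∎

Under (C) and (P), $\mathcal T$ is therefore broken precisely when the best real state has $\lambda<0$. This is the exact counterpart of the variational boundary in Eq. (5) of Ref. [2]. The theorem also excludes metastable 0 and π states. It does not exclude metastable complex textures such as domain walls.

We now let the unconventional gap relax, in the geometry $\theta=\pi/4$. Write $D=\sum_ld_lB_l$ with complex amplitudes $d_l$, and add $\sum_l|d_l|^2/V_l$ to $F$, with $V_l>0$. The form factors $B_l$ are Hermitian and $\mathcal T$-invariant, and together with the $S_j$ they are linearly independent.

We assume a unitary symmetry $g$ of $h$ with $gB_lg^\dagger=-B_l$. It permutes the $S_j$, preserves their couplings, and fixes $S_0$. At a (110) interface, $g$ is the reflection along the interface, $S_j$ is a row projector, and $B_l$ is the d-wave form factor on the bonds between two adjacent rows. This is the two-component model of Ref. [2] with an s-wave side A, and with arbitrary profiles for both order parameters.

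**Theorem 4.** *Assume this symmetry and (C). Every $\mathcal T$-invariant self-consistent state whose $D$ satisfies (P) is unstable, unless its entire gap is odd under $g$. The exception cannot occur when channel 0 is present.*

*Proof.* After an overall phase rotation, linear independence makes all amplitudes real. Call the conventional amplitudes $u$, and freeze $D$. The operation $\Delta\mapsto-g\Delta g^\dagger$ preserves both $D$ and $F$.

If $\lambda\ge0$, Theorems 2 and 3 make $u$ the unique minimizer at this $D$. It must then be fixed by the operation, so $\Delta$ is odd. With channel 0 present this would require $u_0=-u_0$, which is impossible. In all other cases $\lambda<0$, and the energy can be lowered without changing $D$. ∎

Suppose, for example, that the rows are connected by hopping and each has some s-wave attraction. Then (P) means simply $D\ne0$, and every stable state in which both order parameters are nonzero breaks $\mathcal T$, at any temperature. If $D$ is Hermitian in the equilibrium state, uniqueness applied to $\Delta\mapsto-g\Delta^\dagger g^\dagger$ gives $x_j=0$ on every row. The state is then exactly $d\pm is$, with $\chi=\pm\pi/2$.

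The $\mathcal T$-invariant configurations form a closed set, and minimizers stay bounded. So if all minimizers break $\mathcal T$ at the symmetric point, they still do after any sufficiently small change of parameters, including changes that violate $g$.

The energy gain can be bounded explicitly. Let $g$ fix each $S_j$, and let $D$ be Hermitian. Then $F(x)=F(-x)$ for every real configuration $x$. Define

$$
\Xi=|x|^{1/2}\Gamma_0|x|^{1/2},\qquad J=\mathrm{sgn}(x)\tau_3,\qquad
R=(1+\Xi^2)^{-1/2}\{\Xi,J\}(1+\Xi^2)^{-1/2},
$$

with $\mathrm{sgn}\,0=1$. Equation (5) with $u=0$ gives

$$
e^{\ell(\pm x)}=\det\big[(1\pm\Xi J)(1\pm J\Xi)\big]=\det(1+\Xi^2\pm\{\Xi,J\}),
\qquad e^{\ell(i|x|)}=\det(1+\Xi^2).
$$

It follows that $1\pm R>0$ and

$$
F(x)-F(i|x|)=-\frac T4\sum_\omega\ln\det(1-R^2)\ \ge\ \frac T4\sum_\omega\mathrm{Tr}R^2 .
\tag{16}
$$

With $a=\|\sum_j|x_j|S_j\|$ we have $\|\Xi\|\le a/\omega$, so $\mathrm{Tr}R^2\ge(1+a^2/\omega^2)^{-2}\|\{\Xi,J\}\|_2^2$. Keeping only the upper left Nambu block of the anticommutator gives

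$$
\frac T4\sum_\omega\mathrm{Tr}R^2\ \ge\
T\sum_\omega\frac{\omega^4}{(\omega^2+a^2)^2}
\sum_{j,k:\;x_jx_k>0}x_jx_k\big\|S_j^{1/2}f_0(\omega)S_k^{1/2}\big\|_2^2 .
\tag{17}
$$

Equation (16) replaces the assumption $\gamma_2>0$ by an inequality valid to all orders. The right side of Eq. (17) is a sum of nonnegative contributions from the pair amplitude induced by $D$, and its prefactor does not decrease with the size of the system. A nonvanishing proximity amplitude along the interface thus gives a nonvanishing gain per unit area.

We turn to the current–phase relation, again for arbitrary fixed $D$ and under (C) and (P). Let $E(\chi)$ be the minimum of $F$ at fixed $\chi$. It is even in $\chi$, so $E(\chi)=\mathcal E(\cos\chi)$.

Mix the minimizers belonging to two different values of $\cos\chi$. Equation (9) shows that $\mathcal E$ is convex. If equality held, the mixture would be a minimizer at fixed $\chi$ with $\bar y_0>0$. All its $\bar y_j$ would then be positive, contradicting the equality case of Theorem 1. Hence $\mathcal E$ is *strictly* convex.

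At each interior point, $\mathcal E$ is touched from above by the smooth function obtained by freezing the free amplitudes. A convex function with this property is differentiable. The equilibrium current therefore obeys

$$
\frac{I(\chi)}{\sin\chi}=-\frac{2e}{\hbar}\,\mathcal E'(\cos\chi),
\quad\text{strictly increasing in }\chi\text{ for }0<\chi<\pi .
\tag{18}
$$

In particular, the current has at most one zero between 0 and $\pi$.

Convexity also fixes the sign of the second harmonic. Subtract from $\mathcal E$ the affine function that agrees with it at $\cos\chi=\pm1/\sqrt2$. The remainder has the sign of $\cos2\chi$, while the subtracted part is orthogonal to $\cos2\chi$. Thus

$$
E_2=\frac2\pi\int_0^\pi E(\chi)\cos2\chi\,d\chi>0 .
\tag{19}
$$

The second harmonic favors $\chi=\pm\pi/2$ in every sample, whatever its disorder. Averaging preserves strict convexity. For a rough interface that is mirror symmetric only statistically, the averaged energy is even in $\cos\chi$ and has its minima exactly at $\pm\pi/2$.

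For rigid electrodes, $m=0$, the commutator in Eq. (6) vanishes and Eq. (7) is an identity. If $r_i(\omega)\in(-1,1)$ are the eigenvalues of $R$ for $x_0=1$, then

$$
E(\chi)-E(\pi/2)=-\frac T2\sum_\omega\sum_i\ln\big[1+r_i(\omega)\cos\chi\big].
\tag{20}
$$

This extends the representation of Ref. [15], in which all $r_i\ge0$, to an arbitrary real gap on one side. It also gives $\mathcal E''\ge(T/8)\sum_\omega\mathrm{Tr}R^2$, so Eq. (17) bounds the curvature from below.

Some junctions between two d-wave superconductors are covered as well. Suppose a Hermitian matrix $\sigma$ with $\sigma^2=1$ commutes with $h$ and all pairing matrices. Conjugation by $\mathrm{diag}(\sigma,1)$ changes $\Delta$ into $\sigma\Delta$, so our proofs need only $\sigma S_j\ge0$. For Theorem 4, $\sigma$ must also commute with $g$.

This applies when the momentum $k_\parallel$ along the interface is conserved and the gap of A has the form $\eta(z)\varphi(k_\parallel)$, with $z$ the normal coordinate. One takes $\sigma=\mathrm{sgn}\,\varphi$. Examples are a specular (100) d-wave electrode with its gap evaluated on the Fermi surface, and a twisted bilayer with momentum-conserving tunneling. An additional on-site s-wave channel is not covered in these cases.

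A positivity hypothesis cannot be dropped altogether. Take two orbitals on each side, with orbital Pauli matrices $\rho_i$, and let $h$ consist of a hopping $t\ne0$ between like orbitals. Choose the gaps $e^{i\chi}\rho_3$ on A and $\rho_1\cos\alpha+\rho_3\sin\alpha$ on B. The uncoupled Hamiltonians satisfy $H_A^2=H_B^2=1$ and

$$
\{H_A,H_B\}=2\sin\alpha\cos\chi-2\cos\alpha\sin\chi\,\rho_2\tau_3 .
$$

After conjugation by $\tau_3$ on side A, the matrix $H^2$ has diagonal blocks $1+t^2$ and off-diagonal blocks $t(H_B-H_A)$. With $b=(\omega^2+1+t^2)^2-2t^2>2t^2$, each spin sector gives

$$
\det(\omega^2+H^2)=\big[(b+2t^2\sin\alpha\cos\chi)^2-4t^4\cos^2\alpha\,\sin^2\chi\big]^2 .
\tag{21}
$$

The bracket is positive. It is largest at $\chi=0$ for $\sin\alpha>0$, at $\chi=\pi$ for $\sin\alpha<0$, and at exactly these two phases for $\alpha=0$. This junction jumps directly from 0 to π and never breaks $\mathcal T$, even though at $\alpha=0$ the symmetry $g=\rho_3$ makes one gap even and the other odd.

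These results can be tested by measuring the equilibrium current–phase relation of a small contact between a conventional superconductor and a d-wave or $s_\pm$ material. Equation (18) says that $I(\chi)/\sin\chi$ is monotonic, with no fitting parameter. When the contact is tuned from 0 to π, a single pair of minima $\pm\chi$ must move continuously across the whole interval. The flux $\pm\chi\Phi_0/\pi$ of a wall between them [2,3] then changes continuously too. Coexisting stable 0 and π states would point to an ingredient outside Eq. (2), such as magnetism, strong correlations in the barrier, a sign-changing gap in the reference electrode, or relaxation of the unconventional gap.

In summary, the BCS free energy of conventional pairing in a real unconventional background is convex in $\mathrm{Re}\,\eta_j$ and $|\eta_j|^2$. A $\mathcal T$-violating phase must therefore separate the 0 and π states, and its extent is given exactly by the eigenvalue criterion (14). The results are mean-field statements, with $h$ fixed and magnetic self-fields omitted. Uniqueness is proved for finite systems at $T>0$, while convexity survives the zero-temperature and infinite-volume limits wherever these exist. We have treated relaxation of the unconventional gap only at and near the symmetric orientation, and only in channels that are odd there. Its unrestricted relaxation at a general orientation remains open.

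---

[1] C. C. Tsuei and J. R. Kirtley, Rev. Mod. Phys. **72**, 969 (2000).

[2] K. Kuboki and M. Sigrist, J. Phys. Soc. Jpn. **65**, 361 (1996); arXiv:cond-mat/9501029.

[3] M. Sigrist, D. B. Bailey and R. B. Laughlin, Phys. Rev. Lett. **74**, 3249 (1995).

[4] S. Östlund, arXiv:cond-mat/9810084.

[5] S. Yip, Phys. Rev. B **52**, 3087 (1995).

[6] A. Huck, A. van Otterlo and M. Sigrist, arXiv:cond-mat/9705025.

[7] M. Fogelström and S.-K. Yip, arXiv:cond-mat/9803031.

[8] T. Löfwander, V. S. Shumeiko and G. Wendin, arXiv:cond-mat/0008235.

[9] A. E. Koshelev, arXiv:1209.5438.

[10] O. Can, T. Tummuru, R. P. Day, I. Elfimov, A. Damascelli and M. Franz, Nat. Phys. **17**, 519 (2021).

[11] A. C. Yuan, Y. Vituri, E. Berg, B. Spivak and S. A. Kivelson, arXiv:2305.15472.

[12] S. Y. F. Zhao *et al.*, Science **382**, 1422 (2023).

[13] S. Panda, A. Kreisel, L. Fanfarillo and P. J. Hirschfeld, arXiv:2610.16930.

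[14] M. Titov, Ph. Jacquod and C. W. J. Beenakker, arXiv:cond-mat/0106018.

[15] A. R. Akhmerov, arXiv:2610.18980.

[16] V. Bach, E. H. Lieb and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994); arXiv:cond-mat/9312044.

[17] C. Hainzl and R. Seiringer, arXiv:0801.4159.

[18] D. Rens, arXiv:2611.21773.
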